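\documentclass[11pt]{amsart}
\usepackage{amsfonts, amstext, amsmath, amssymb}

\newcommand{\vol}{\mathop{\rm vol}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\tild}[1]{{\widetilde{#1}}}
\newcommand{\HH}{{\mathbb{H}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calK}{{\mathcal{K}}}
\newcommand{\calR}{{\mathcal{R}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\title[Volumes of multiply twisted knots]{Two--sided volume estimates \\ for multiply twisted knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the volume of a multiply twisted knot from its diagram,
above and below, with constants independent of the number of twist
regions and the number of strands.  The estimate is the logarithm of a
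determinant over a free group, and it can be evaluated in polynomial
time.  It holds for reduced diagrams with at least seven half--twists
in each generalized twist region.  We also show that whenever the
augmentation is hyperbolic, each twist region contributes to the volume
at most a multiple of the logarithm of its number of strands.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For some classes of hyperbolic knots, the volume of the complement can
be read from a diagram up to a bounded factor.  Lackenby proved this
for alternating links \cite{lackenby}, and Futer, Kalfagianni, and
Purcell for highly twisted links \cite{fkp}.  In both cases the volume
is comparable to the number of twist regions, and each twist region
involves two strands.

Purcell asked for such estimates when many strands twist together
\cite{purcell}.  For a diagram with $t$ generalized twist regions, each
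with at least seven half--twists, and with hyperbolic augmentation, she
showed that the volume is at least $0.64756\,(t-1)$.  She noted that the
underlying estimate seems far from sharp.  Indeed, the double coil knots
of \cite{fkp:coils} have $t=2$, and their volume is comparable to the
length of a continued fraction that describes how the two twist regions
are joined.  So the volume is not governed by the number of twist
regions, nor by the number of strands.  Upper bounds are known for
related families, such as twisted torus links and Lorenz links
\cite{cfknp, hui-rm, dphrm}.  To our knowledge, no quantity has been
shown to bound the volume of multiply twisted knots on both sides,
beyond special families.

In this paper we give such a quantity.  Two adjacent strands of a
diagram $D$ run side by side through a sequence of twist regions before
they part.  This sequence is a word in the free group of rank $t$.  The
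Fox derivatives of these words give a positive $t\times t$ matrix, and
we let $\Delta(D)$ be the logarithm of its Fuglede--Kadison determinant.
We call $D$ \emph{reduced} if it satisfies a planar condition that
generalizes being prime and twist--reduced.  Our main result, Theorem
\ref{thm:main}, is that a link $K$ with a reduced diagram and at least
seven half--twists per twist region is hyperbolic, and
\[ c\,\Delta(D) \;\leq\; \vol(S^3-K) \;\leq\; 24\pi\,\Delta(D), \]
where $c>0$ is universal.  For two strands per twist region,
$\Delta(D)=t\log 4$, and we recover the form of the estimate in
\cite{fkp}.  Double coil diagrams are also reduced.  In general
$\Delta(D)$ can be computed in polynomial time (Theorem
\ref{thm:compute}).  Without assuming $D$ reduced, we show that if the
augmentation is hyperbolic and the $i$-th twist region has $m_i$
strands, then the volume is at most $6\pi\sum\log(m_i+2)+63\,(t-1)$
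(Theorem \ref{thm:log}).

The results are obtained by cutting the augmented link complement along
its reflection surface, as in \cite{purcell}.  This leaves a handlebody
with geodesic boundary.  The upper bound comes from the theorem of
L\"uck and Schick that volume is an $L^2$--torsion \cite{luck-schick}.
That theorem expresses volume as a determinant over the link group.  The
main point here is that little is lost in passing to an invertible
matrix over a free group.  To prove this, we start from a complex whose
size is linear in the volume, in the manner of J{\o}rgensen and Thurston
\cite{thurston:notes} and Gelander \cite{gelander}.  We project it to
every boundary plane at once, and show that each triangle matters in at
most three planes.  We finish with an $L^2$ analogue of Gabber's use of
Hadamard's inequality to bound torsion \cite{soule}.

Finally, note two limits of the lower bound.  We have not computed the
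constant $c$.  Also, some diagrams with hyperbolic augmentation are not
reduced, and for these we prove only the upper bound.

\section{Characterization of reduced diagrams}
\label{sec:reduced}

We use the terminology of \cite[Section 2]{purcell}.  Let $D$ be a
diagram of a link $K$, with its crossings grouped into $t$ generalized
twist regions.  The $i$-th region is a box in which $m_i\geq 2$ strands,
lying on a ribbon, make some positive number of half--twists.  We assume
every component of $K$ passes through a box.  The \emph{augmentation}
$L$ is obtained by encircling each box with a crossing circle and
removing full--twists.  Then $S^3-K$ is a Dehn filling of $S^3-L$.

\begin{define}
Replace the $i$-th box by two vertices $x_i^-$, $x_i^+$, one for each
end, joined by a single \emph{circle edge}.  With the arcs of $D$
outside the boxes as further edges, we obtain a planar graph $W(D)$.  A
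\emph{band} is a maximal family of edges that are parallel across bigon
faces.

A \emph{lane} is the strip of ribbon between two consecutive strands in
a box.  A \emph{corridor} is a maximal chain of lanes, joined end to end
by bigon faces of $W(D)$.
\end{define}

\begin{define}
The diagram $D$ is \emph{reduced} if:
\begin{enumerate}
\item collapsing each band to one edge turns $W(D)$ into a simple
$3$--connected graph with at least four vertices;
\item each circle edge is a band by itself;
\item no corridor closes up.
\end{enumerate}
\end{define}

Condition (1) says that a simple closed curve meeting $W(D)$ in at most
two vertices, and nowhere else, cuts off nothing but parallel edges.
Condition (3) says that no two strands stay side by side forever.

\begin{define}
\label{def:delta}
Let $D$ be reduced, and let $F_t$ be the free group on $x_1,\dots,x_t$.
Travel along a corridor, recording $x_i$ on each passage from $x_i^-$ to
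$x_i^+$, and $x_i^{-1}$ on each passage the other way.  Let
$w_1,\dots,w_k$ be the resulting words, one for each corridor.  Let
$M=(\partial w_j/\partial x_i)$ be the $k\times t$ matrix of Fox
derivatives, and set
\[ A(D) = 3I + M^*M, \qquad \Delta(D) = \tr\log A(D). \]
Here $A(D)$ acts on $\ell^2(F_t)^t$, and $\tr$ is the sum of the
coefficients of the identity element in the diagonal entries.
\end{define}

Since $A(D)\geq 3I$, we have $\Delta(D)\geq t\log 3$.  If every $m_i$ is
$2$, then each corridor is a single lane and $A(D)=4I$.

\subsection{Handlebodies}

Our arguments apply to curves on handlebodies, and we work in that
setting.

\begin{define}
A \emph{handlebody diagram} consists of an oriented handlebody $N$, a
union $\Gamma$ of disjoint simple closed curves on $\partial N$, and a
system of compressing disks that cuts $N$ into balls.  Let
$S=\partial N-\Gamma$.  The boundaries of the disks meet $S$ in arcs
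called \emph{gaps}, and cut $S$ into \emph{faces}.  The arcs of $\Gamma$
on each ball form a planar graph, whose vertices are the disks on that
ball.  Bands are defined as before.

A disk face with two gaps is a \emph{bigon}, and one with more is a
\emph{polygon}.  A \emph{corridor} is a component of the union of the
gaps and the bigons.  The diagram is \emph{taut} if each disk meets
$\Gamma$, each face is a bigon or a polygon, and no corridor closes up.

A taut diagram is \emph{reduced} if collapsing bands turns the graph on
each ball into a simple $3$--connected graph with at least four
vertices, and each disk is crossed by a strand of $\Gamma$ that is alone
in its band on both sides of the disk.
\end{define}

In a taut diagram, $S$ retracts to a graph $R$ with a vertex for each
polygon and an edge for each corridor.  Every vertex has valence at
least three, and $\chi(S)=2\chi(N)$.  So
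\begin{equation}
\label{eq:count}
\#\{\text{corridors}\} \leq 6\,|\chi(N)|.
\end{equation}

Let $Q$ be the graph dual to the disks, let $F=\pi_1(Q)=\pi_1(N)$, and
let $T$ be the universal cover of $Q$.  The vertices and edges of $T$
are the balls and disks of $\tild{N}$.  Orient edges and corridors
equivariantly.  Each corridor $c$ of $\tild{N}$ traces a finite path in
$T$, which we regard as a $1$--chain $J(c)$.  This defines a bounded
equivariant operator $J$ from $\ell^2$ of the corridors to $\ell^2$ of
the edges.  Set
\[ \Delta(N) = \tr\log(1+JJ^*). \]

Let $DN$ be the double of $N-\Gamma$ along $S$.  We say $N$ is
\emph{hyperbolic} if $DN$ has a complete hyperbolic metric of finite
volume.  By Mostow--Prasad rigidity, $S$ may then be taken totally
geodesic.  We put $\vol(N)=\vol(DN)/2$.  Miyamoto's theorem
\cite{miyamoto} gives
\begin{equation}
\label{eq:miyamoto}
\vol(N)\geq v_8\,|\chi(N)|, \qquad v_8 = 3.66\ldots
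\end{equation}
When $N$ is disconnected, we add these quantities over its components.

\begin{lemma}
\label{lemma:link}
A diagram $D$ determines a handlebody diagram $N$, with one or two
components, such that $\chi(N)=2-2t$ and $DN$ is a two--sheeted cover of
$S^3-L$.  It has two disks for each $i$, each meeting $\Gamma$ in
$m_i+1$ points.  If $D$ is reduced then so is $N$, and
$\Delta(N)=2\Delta(D)$.
\end{lemma}

\begin{proof}
We use the decomposition in the proof of \cite[Lemma 4.1]{purcell}.
Remove all twisting, and cut along the projection plane and the disks
bounded by the crossing circles.  This gives two balls, which are mirror
images.  Each carries the graph $W(D)$.  The vertices $x_i^\pm$ are the
two sides of a half disk, and the circle edge is half of the crossing
circle.

We recover $S^3-L$ in two steps.  First, if the $i$-th box has an even
number of half--twists, glue $x_i^+$ to $x_i^-$ on the same ball.  If
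the number is odd, glue $x_i^+$ to $x_i^-$ on the other ball, reversing
the order of the strands.  Call the result $N$.  The mirror symmetry is
a homeomorphism $\sigma$ of $N$, and the second step is to glue $S$ to
itself by $\sigma$.  Thus two copies of $N-\Gamma$, glued by $\sigma$,
form a two--sheeted cover of $S^3-L$.  Since $\sigma$ extends over $N$,
this cover is $DN$.

The graph $Q$ is a two--sheeted cover of the rose with $t$ petals, so
$T$ is the Cayley tree of $F_t$.  If $D$ is reduced, the corridors of
$\tild{N}$ are the lifts of those of $D$, together with two corridors of
length one in each disk, beside the circle edge.  So $N$ is reduced, and
$1+JJ^*$ is the operator $A(D)$.  Its trace is now taken over twice as
many orbits of edges.
\end{proof}

\section{Planes and hyperbolicity}
\label{sec:planes}

In this section $N$ is a connected, reduced handlebody diagram.  Call a
component of the preimage of $\Gamma$ in $\partial\tild{N}$ a
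\emph{line}, and a component of the preimage of $S$ a \emph{plane}.  The
graphs on the balls have no loops, so each line $a$ runs along a
bi--infinite geodesic $T_a$ of $T$.

We will use the following consequence of being reduced.
\begin{itemize}
\item[$(*)$] The strands through a disk are never all contained in the
union of a band on one side and a band on the other.
\end{itemize}
Indeed, one of the two bands would consist of the lone strand.  The
other would contain all remaining strands, so its side of the disk would
be a vertex of valence at most two.

\begin{lemma}
\label{lemma:overlap}
\mbox{}
\begin{enumerate}
\item Each plane $\Pi$ is simply connected, and meets each ball in at
most one face and each disk in at most one gap.  The balls and disks
that it meets form a subtree $T_\Pi$ of $T$.
\item If $\Pi\neq\Pi'$, then $T_\Pi\cap T_{\Pi'}$ is contained in $T_a$
for some line $a$ bounding $\Pi$.
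\item Distinct lines have distinct geodesics.  If $\Pi\neq\Pi'$ and
$T_\Pi\cap T_{\Pi'}$ is bi--infinite, then $\Pi$ and $\Pi'$ are the two
sides of a line with this geodesic.
\end{enumerate}
\end{lemma}

\begin{proof}
No face meets a vertex of the graph on its ball twice.  So the graph
dual to the gaps of $\Pi$ maps to $T$ by a local injection, hence by an
injection.  This proves (1).

In a simple $3$--connected planar graph, two faces share at most two
vertices, and if they share two then they are adjacent along an edge
joining them.  Moreover, a face containing both ends of an edge contains
that edge.  Hence $T_\Pi\cap T_{\Pi'}$ is empty or a path.  At an
interior vertex of this path, the faces of $\Pi$ and $\Pi'$ lie in or
beside a single band, and some strands of that band run between them.

At a disk of the path, the gaps of $\Pi$ and $\Pi'$ divide the strands
into two arcs.  An adjacent interior vertex singles out one of these
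arcs, as the strands running between the two faces.  By $(*)$, two
adjacent interior vertices single out the same arc.  So one family of
parallel lines runs between $\Pi$ and $\Pi'$ along the whole path.  The
member next to $\Pi$ satisfies (2).  If the path has no interior vertex,
(2) is immediate.

If the path is bi--infinite, the family has just one member, since no
corridor closes up.  Similarly, two lines with the same geodesic lie in
a common band at each ball.  By $(*)$, the strands between them are the
same in each of these bands, and again a corridor would close up.
\end{proof}

\begin{prop}
\label{prop:hyp}
A reduced handlebody diagram is hyperbolic.
\end{prop}

\begin{proof}
By Lemma \ref{lemma:overlap}(1), $S$ is incompressible, so $DN$ is
irreducible.  It is the interior of a compact manifold with nonempty
torus boundary, and its fundamental group contains the nonabelian free
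group $F$.  By Thurston's hyperbolization theorem
\cite{thurston:bulletin}, it suffices to show that every $\ZZ^2$
subgroup is peripheral.

The universal cover of $DN$ is a union of copies of $\tild{N}$, glued
along planes in the pattern of a tree.  A $\ZZ^2$ subgroup fixes no
vertex of this tree, since $F$ is free.  So it preserves a bi--infinite
chain of copies, and some nontrivial element $g$ preserves each copy in
the chain.  In each copy, $g$ preserves two planes, so its axis in $T$
lies in both of their subtrees.  By Lemma \ref{lemma:overlap}(3), the
two planes are the sides of the unique line with this axis.  Thus the
chain consists of the copies around a single cusp, and the subgroup
preserves that cusp.
\end{proof}

\section{Determinants}
\label{sec:det}

We review what we need about determinants; see \cite[Chapters 3 and
13]{luck}.  Let $G$ be a group, and $A$ a positive equivariant operator
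on $\ell^2(G)^n$.  Its \emph{Fuglede--Kadison determinant} is
$\det A=\exp\tr\log A$, where the kernel of $A$ is omitted.  It does not
change if $G$ is replaced by a larger group.  On invertible operators it
is monotone and multiplicative, and $\det(1+BB^*)=\det(1+B^*B)$.  It
follows that for positive $A$ and $A'$,
\begin{equation}
\label{eq:subadd}
\det(1+A+A')\leq\det(1+A)\det(1+A').
\end{equation}
If $B$ sends the basis vectors to $b_1,\dots,b_n$, then Hadamard's
inequality reads
\begin{equation}
\label{eq:hadamard}
\det(1+B^*B)\leq\prod_j\big(1+\|b_j\|_2^2\big).
\end{equation}
To see this, rescale so that each diagonal entry has trace one, and use
$\log x\leq x-1$.

\begin{theorem}[\cite{luck, schick}]
\label{thm:integer}
If $G$ is residually finite and $B$ is a matrix over $\ZZ G$, then
$\det(B^*B)\geq1$.
\end{theorem}

One consequence is that $L^2$--torsion is a homotopy invariant for such
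groups.  So we may state the result of \cite{luck-schick} as follows.

\begin{theorem}[L\"uck--Schick]
\label{thm:ls}
Let $Y$ be a finite $2$--complex that is homotopy equivalent to an
orientable hyperbolic $3$--manifold of finite volume $V$.  Let
$\partial_1,\partial_2$ be the boundary maps of its universal cover.
Then
\[ V = 3\pi\big(\log\det\partial_2^*\partial_2 -
\log\det\partial_1^*\partial_1\big). \]
\end{theorem}

\begin{lemma}
\label{lemma:upper}
If $N$ is a taut, hyperbolic handlebody diagram, then
\[ \vol(N)\leq 3\pi\,\Delta(N)+9\pi(\log3)\,|\chi(N)|. \]
\end{lemma}

\begin{proof}
We may assume $N$ is connected.  The manifold $DN$ is homotopy
equivalent to the double mapping cylinder of $Q\leftarrow R\to Q$.  This
has one $2$--cell for each corridor, and
\[ \partial_2^*\partial_2 = J_1^*J_1+J_2^*J_2+\partial_R^*\partial_R. \]
Here $J_1$ and $J_2$ are induced from $J$ by the two inclusions of $F$
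in $\pi_1(DN)$, and $\partial_R$ is induced from the boundary map of
$R$.  By \eqref{eq:subadd}, \eqref{eq:hadamard}, and \eqref{eq:count},
\[ \log\det\partial_2^*\partial_2 \leq
\log\det(1+\partial_2^*\partial_2)\leq 2\Delta(N)+6|\chi(N)|\log3. \]
Now apply Theorems \ref{thm:integer} and \ref{thm:ls}, and divide by
two.
\end{proof}

For the lower bound on volume we need a way to show that $\Delta(N)$ is
small.  An \emph{axis} in $T$ is the axis of a nontrivial element of
$F$.  Two axes with a common end coincide.  The stabilizer of an axis is
cyclic and fixes both of its ends.

\begin{define}
\label{def:K}
Let $\Xi$ be an $F$--invariant set of ends of axes, with finitely many
orbits, containing at most one end of each axis.  Let $\calK$ be the
complete graph on the vertices of $T$ and the points of $\Xi$, with one
additional edge for each corridor $c$ of $\tild{N}$, joining the
endpoints of the path $J(c)$.  We call this edge $c$ as well.  The tree
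$T$ is a subgraph of $\calK$, and
\[ \rho_c = c - J(c) \]
is a cycle.  The \emph{length} of an integral chain is its $\ell^1$
norm.
\end{define}

Note that $F$ acts freely on the edges of $\calK$.

\begin{lemma}
\label{lemma:relations}
Let $z_1,\dots,z_n$ be integral cycles in $\calK$ whose $\ZZ F$--span
contains every $\rho_c$.  Then $\Delta(N)$ is at most the sum of their
lengths.
\end{lemma}

\begin{proof}
Keep only finitely many orbits of edges: those of $T$, the corridor
edges, those in the $z_j$, and one edge $e_\xi$ from $T$ to a
representative $\xi$ of each orbit in $\Xi$.  The module of chains is
$C_T\oplus C'$, where $C_T$ is spanned by the edges of $T$ and $C'$ by
the others.  Let $B=(B_T,B')$ send the $j$-th basis vector of
$(\ZZ F)^n$ to $z_j$.

First we show that $B$ and $B'$ have the same kernel on $\ell^2(F)^n$.
Let $Z\subset C'$ consist of the chains whose boundary lies in $T$.
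Modify each basis edge of $C'$, other than the $e_\xi$, by translates of
the $e_\xi$ so that it lies in $Z$.  The modified edges and the $e_\xi$
are a basis of $C'$.  The modified edges and the chains
$(1-\gamma_\xi)e_\xi$ are a basis of $Z$, where $\gamma_\xi$ generates
the stabilizer of $\xi$.  Multiplication by $1-\gamma_\xi$ is injective
on $\ell^2(F)$, so the inclusion $\Lambda\colon Z\to C'$ remains
injective after $\ell^2$ completion.  As the $z_j$ are cycles,
$B'=\Lambda B''$ and $B_T=\Theta B''$ for a matrix $B''$, where $\Theta$
sends an element of $Z$ to the chain in $T$ with opposite boundary.
Hence $\ker B'=\ker B''\subset\ker B_T$, as claimed.  Let $d$ be the von
Neumann dimension of the common kernel.

By hypothesis there is a matrix $P$ over $\ZZ F$ with $BP(c)=\rho_c$.
Thus $B'P$ is an isometric embedding and $B_TP=-J$.  For $0<\eta\leq1$,
put $H=\eta+B'^*B'$.  For any $f$,
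\[ \langle B_TH^{-1}B_T^*f,f\rangle
= \sup_x\big(2\,{\rm Re}\langle B_Tx,f\rangle-\langle Hx,x\rangle\big)
\geq \frac{\|J^*f\|^2}{1+\eta\|P\|^2}, \]
as we see by taking $x$ in the image of $P$.  By Theorem
\ref{thm:integer}, $\det H\geq\eta^d$.  Therefore
\begin{align*}
\eta^d\det(1+B^*B) &\geq \det(\eta+B^*B)
= \det H\,\det(1+B_TH^{-1}B_T^*) \\
&\geq \eta^d\det\Big(1+\frac{JJ^*}{1+\eta\|P\|^2}\Big).
\end{align*}
Cancel $\eta^d$ and let $\eta\to0$.  Then \eqref{eq:hadamard} gives
$\Delta(N)\leq\sum\log(1+\|z_j\|_2^2)\leq\sum\|z_j\|_1$.
\end{proof}

\section{Volumes}
\label{sec:volumes}

We now construct the cycles required by Lemma \ref{lemma:relations}.
Until Theorem \ref{thm:main}, $N$ is a connected, reduced handlebody
diagram, and $C$ denotes a universal constant that may change from line
to line.  A \emph{branch vertex} of $T_\Pi$ is one at which the face of
$\Pi$ is a polygon.

\begin{lemma}
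\label{lemma:complex}
There are a contractible simplicial complex $X$ with an action of $F$,
contractible subcomplexes $X_\Pi$ for the planes $\Pi$, vertices $x_a$
for the lines $a$, a set $\Xi$ as in Definition \ref{def:K}, and a map
$\pi$ from the vertices of $X$ to those of $\calK$, all equivariant,
such that:
\begin{enumerate}
\item $X$ has at most $C\vol(N)$ orbits of simplices, $F$ acts freely on
its triangles, and each edge lies in at most one $X_\Pi$;
\item $\pi(x_a)$ is an end $\xi_a$ of $T_a$, and $x_a\in X_\Pi$ when $a$
bounds $\Pi$;
\item $\pi$ sends each vertex of $X_\Pi$ to a branch vertex or an end of
$T_\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:hyp}, we may regard $\tild{N}$, minus its
lines, as a convex subset $\Omega$ of $\HH^3$ bounded by geodesic
planes.  The lines correspond to parabolic fixed points.  Let
$2\varepsilon$ be a Margulis constant, with $\varepsilon<1$, and put
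$\delta=\varepsilon/10$.  For each maximal cyclic subgroup of $F$, take
the set of points moved at most $\varepsilon$ by one of its nontrivial
elements.  If nonempty, this \emph{thin set} is a tube or a horoball.  A
ball of radius $\delta$ meets at most one thin set.  It also meets at
most two planes, since the planes bound disjoint half--spaces.

Choose a maximal $F$--invariant $\delta$--separated set of points of
$\Omega$ outside the thin sets.  Around a point at distance at least
$\delta/4$ from the planes, $\Omega$ contains a ball of radius
$\delta/4$.  Within $\delta/2$ of any other point, some plane contains a
disk of radius $\delta/4$.  These balls and disks are disjoint, and
embed in the quotient.  So the number of orbits of points is at most
$C(\vol(N)+{\rm area}(S))$.  By Gauss--Bonnet and \eqref{eq:miyamoto},
this is at most $C\vol(N)$.

Let $U$ range over the thin sets and the closed $\delta$--balls about
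the chosen points.  Let $X$ be the nerve of the family of all nonempty
sets $U\cap\Omega$ and $U\cap\Pi$.  This is a locally finite cover of
$\Omega$ by closed convex sets, so $X$ is contractible.  A vertex coming
from a ball has trivial stabilizer and bounded valence.  Every other
vertex is adjacent to one of these, and the only edges containing no
such vertex join $U\cap\Omega$ to $U\cap\Pi$ for a thin set $U$.  This
gives the count in (1), and freeness on triangles.

Let $x_a=U_a\cap\Omega$, where $U_a$ is the horoball at the line $a$.
Let $X_\Pi$ be the nerve of the sets $U\cap\Pi$, together with the edge
from $U_a\cap\Pi$ to $x_a$ for each line $a$ bounding $\Pi$.  It is
contractible.

Choose one end of each axis in $T$, equivariantly.  If a vertex of $X$
has nontrivial stabilizer, send it to the chosen end of the axis of that
stabilizer, and let $\Xi$ be the set of ends so obtained.  For a vertex
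$U\cap\Pi$, this axis lies in $T_\Pi$.  Send the remaining vertices
equivariantly to vertices of $T$, choosing a branch vertex of $T_\Pi$
for each $U\cap\Pi$.
\end{proof}

Each band of $\tild{N}$ lies between two polygons.  The next lemma shows
that their planes are close in $X$, on average, however many strands the
band has.

\begin{lemma}
\label{lemma:paths}
For each band of $\tild{N}$, with adjacent polygons in the planes $\Pi$
and $\Pi'$, there is an edge path $\beta$ in $X$ from $X_\Pi$ to
$X_{\Pi'}$.  These can be chosen equivariantly, with total length at
most $C\vol(N)$ over one band from each orbit.
\end{lemma}

\begin{proof}
Suppose the band lies on the ball $v$ and joins the disks $e_1$, $e_2$.
Give a vertex of $\calK$ the color $1$ or $2$ if the path to it from $v$
starts with $e_1$ or $e_2$, respectively.  Otherwise give it the color
$0$.  Color the vertices of $X$ by way of $\pi$.  Call a triangle
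\emph{rainbow} if it has all three colors.  In that case $v$ is the
center of the tripod spanned by its vertices, and $e_1$, $e_2$ start two
of the legs.  So a triangle is rainbow for at most three bands.  Hence
each band has finitely many rainbow triangles in $X$, and their total
number, over one band from each orbit, is at most $C\vol(N)$.  It
suffices to show that some component of the union of the rainbow
triangles meets both $X_\Pi$ and $X_{\Pi'}$.

We work mod $2$.  Let $\theta$ be the $1$--cochain that counts edges
with colors $1$ and $2$.  Its coboundary $\omega$ counts rainbow
triangles.  Note that no other complex $X_{\Pi''}$ contains a rainbow
triangle.  For $T_{\Pi''}$ would contain $e_1$ and $e_2$, so the face of
$\Pi''$ at $v$ would be a bigon of the band.  By Lemma
\ref{lemma:complex}(3), $X_{\Pi''}$ would then have no vertex of color
$0$.

Collapse each line of $\tild{N}$ to a point and each corridor to an edge
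joining its two lines.  We get a chain complex whose $2$--cells are the
polygons and disks, and whose $3$--cells are the balls.  It is free over
$F$ in positive degrees.  Since $X$ and the $X_\Pi$ are contractible,
there is an equivariant chain map $j$ to the chains of $X$, sending $a$
to $x_a$ and the cells of each plane into the corresponding subcomplex.

We claim that the sum of $\omega(jp)$, over the polygons $p$ of $\Pi$,
is $1$.  Let $c$ be a corridor, with lines $a$ and $b$.  The loop formed
by $\pi jc$ and the edge $[\xi_a,\xi_b]$ can be coned off with finitely
many triangles, and each triangle has only finitely many rainbow
translates.  So $\theta(jc)=\theta[\xi_a,\xi_b]$ for all but finitely
many $c$.  Take a large connected union of polygons of $\Pi$.  By
Stokes' theorem, our sum is the number of cyclically consecutive pairs
of its lines for which the ends $\xi_a$ have colors $1$ and $2$.  A line
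not passing through $v$ has the color of the direction in which it lies.
A line through $v$ is a side of the polygon at $v$, and has the color of
one of the two neighboring directions.  Thus the three colors occupy
three nonempty intervals of the cyclic order.  There is exactly one such
pair, which proves the claim.

Let $\omega'$ count only the rainbow triangles in components that meet
$X_\Pi$.  The rainbow faces of a tetrahedron lie in one component, so
$\omega'$ is a cocycle.  Its pullback by $j$ has finite support.  Sum it
over the boundaries of all balls.  Each disk occurs twice, so the sum of
$\omega'(jp)$ over all polygons $p$ is $0$.  The plane $\Pi$ contributes
$1$, and no plane other than $\Pi$ and $\Pi'$ contributes.  Hence
$X_{\Pi'}$ contains a triangle counted by $\omega'$.
\end{proof}

\begin{prop}
\label{prop:lower}
A reduced handlebody diagram satisfies $\Delta(N)\leq C\vol(N)$.
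\end{prop}

\begin{proof}
We will list five families of cycles in $\calK$, and let $\calR$ be
their $\ZZ F$--span.  Counting one cycle from each orbit, each family
will have total length at most $C\vol(N)$.  By Lemma
\ref{lemma:relations}, it is enough to show that $\calR$ contains every
$\rho_c$.  All choices below are made equivariantly.  By
\eqref{eq:count} and \eqref{eq:miyamoto}, there are at most $C\vol(N)$
orbits of corridors.  There are equally many orbits of bands, since both
are counted twice by the sides of the polygons.

\smallskip
\emph{Step 1.  A graph for each plane.}
Let $G_\Pi\subset\calK$ have as vertices the branch vertices of $T_\Pi$
and the ends $\xi_a$ of the lines bounding $\Pi$.  Its edges are the
corridor edges of $\Pi$, and an edge from each $\xi_a$ to each branch
vertex on $T_a$.  The first family is as follows.
\begin{itemize}
\item[(a)] For each corridor $c$ and each of its two lines $a$, the
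triangle formed by $c$ and $\xi_a$.  Also $\rho_c$, for each corridor of
length one.
\end{itemize}
With these triangles, $G_\Pi$ becomes a tree with some geodesics coned
off.  So every cycle in $G_\Pi$ lies in $\calR$.

Say two distinct vertices $y,y'$ of $\calK$ are \emph{near} in $\Pi$ if
they are joined by a path of length at most four in $G_\Pi$.  In that
case let $\langle y,y'\rangle_\Pi$ be such a path.  Otherwise let it be
the edge $[y,y']$ of the complete graph.  We take it to be antisymmetric
in $y,y'$, and zero when $y=y'$.

\smallskip
\emph{Step 2.  Projections.}
For a vertex $x$ of $X$, project $\pi(x)$ to the nearest point of
$T_\Pi$, leaving ends of $T_\Pi$ fixed.  If the result is a vertex at
which $\Pi$ has a bigon, move it to the initial vertex of that corridor.
Call the result $r_\Pi(x)$.  Then $r_\Pi=\pi$ on the vertices of
$X_\Pi$.  Observe:
\begin{itemize}
\item[$(**)$] If a line $a$ bounds $\Pi$, and the nearest point
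projection of $\pi(x)$ is a vertex or an end of $T_a$, then $r_\Pi(x)$
is equal or adjacent to $\xi_a$ in $G_\Pi$.
\end{itemize}
Extend $\pi$ and $r_\Pi$ to $1$--chains by
\[ \pi[x,y]=[\pi x,\pi y], \qquad
r_\Pi[x,y]=\langle r_\Pi x,r_\Pi y\rangle_\Pi. \]
By Lemma \ref{lemma:overlap}(2) and $(**)$, if $\Pi'\neq\Pi$ then
$r_\Pi$ takes $1$--chains of $X_{\Pi'}$ to $1$--chains of $G_\Pi$.

Let $\tau$ be a triangle of $X$.  We claim that $r_\Pi(\partial\tau)$ is
a cycle in $G_\Pi$, possibly zero, for all but at most three planes
$\Pi$.  If two vertices of $\tau$ have the same image under $r_\Pi$,
then $r_\Pi(\partial\tau)=0$.  So we may assume that their images under
$\pi$ are distinct.  They then span a tripod in $T$, with center $v$ and
legs that may be trivial or infinite.  If $v\notin T_\Pi$, two of the
three points have the same projection, so we may assume $v\in T_\Pi$.

Only finitely many planes meet the ball $v$.  Each of their subtrees
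meets a given leg in an initial segment.  For each leg, choose one plane
for which this segment is longest, and call the chosen planes
\emph{exceptional} for $\tau$.  If $\Pi$ is not exceptional, each of its
three segments lies in the subtree of another plane.  By Lemma
\ref{lemma:overlap}(2), each lies in $T_a$ for some line $a$ bounding
$\Pi$.  By $(**)$, the three vertices of $\tau$ are sent within distance
two in $G_\Pi$ of one vertex, namely $v$ or the initial vertex of its
corridor.  So any two of their images are equal or near.  This proves
the claim.

The next three families are as follows.
\begin{itemize}
\item[(b)] $\pi(\partial\tau)$, for each triangle $\tau$ of $X$.
\item[(c)] $r_\Pi(\partial\tau)$, for each triangle $\tau$ and each
plane exceptional for $\tau$.
\item[(d)] $\pi(e)-r_\Pi(e)$, for each plane $\Pi$ and each edge $e$ of
$X_\Pi$.
\end{itemize}
Each of these cycles has length at most twelve, so Lemma
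\ref{lemma:complex}(1) bounds their total length.

\smallskip
\emph{Step 3.  Potentials.}
We now work in the group of $1$--chains of $\calK$ modulo $\calR$.
Since $X$ is simply connected, (a), (b), and (c) show that $\pi$ and
$r_\Pi$ send all cycles of $X$ to zero.  So there are functions $\psi$
and $\psi_\Pi$ on the vertices of $X$, with values in this group, such
that
\[ \psi(y)-\psi(x)=\pi(\beta), \qquad
\psi_\Pi(y)-\psi_\Pi(x)=r_\Pi(\beta) \]
for every path $\beta$ from $x$ to $y$.  By (d), we may normalize so
that $\psi_\Pi=\psi$ on $X_\Pi$.  Likewise there is a function $g_\Pi$
on the vertices of $G_\Pi$ such that $g_\Pi(y')-g_\Pi(y)$ is the class
of any path in $G_\Pi$ from $y$ to $y'$.

Let $Y_\Pi$ be the union of the complexes $X_{\Pi'}$, over all planes
$\Pi'\neq\Pi$ that meet a common disk with $\Pi$.  It is connected.
Indeed, suppose $\Pi$ meets a disk in a gap between the lines $a$ and
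$b$.  The other gaps of that disk lie in other planes, and consecutive
ones share a line.  So their complexes form a connected set containing
$x_a$ and $x_b$.  Consecutive gaps of a face of $\Pi$ also share a line,
and this joins the sets for different disks.

By Step 2, $r_\Pi$ takes $Y_\Pi$ into $G_\Pi$.  Hence
$\psi_\Pi-g_\Pi\circ r_\Pi$ is constant on $Y_\Pi$, and we normalize
$g_\Pi$ so that
\begin{equation}
\label{eq:potential}
\psi_\Pi = g_\Pi\circ r_\Pi \quad\text{on } Y_\Pi.
\end{equation}

\smallskip
\emph{Step 4.  Crossing the bands.}
Take a band on a ball $v$, with adjacent polygons in $\Pi$ and $\Pi'$.
Let $\beta$ be the path of Lemma \ref{lemma:paths}, from $x\in X_\Pi$ to
$x'\in X_{\Pi'}$.  By Lemma \ref{lemma:overlap}(2) and $(**)$,
$r_\Pi(x')$ is equal or near to $v$ in $\Pi$, and $r_{\Pi'}(x)$ is equal
or near to $v$ in $\Pi'$.  Since $x'\in Y_\Pi$ and $x\in Y_{\Pi'}$,
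equation \eqref{eq:potential} gives
\begin{align*}
g_\Pi(v) &= \psi(x)+r_\Pi(\beta)+\langle r_\Pi x',v\rangle_\Pi,\\
g_{\Pi'}(v) &= \psi(x')-r_{\Pi'}(\beta)+\langle r_{\Pi'}x,v\rangle_{\Pi'}.
\end{align*}
So $g_\Pi(v)-g_{\Pi'}(v)$ is the class of
\begin{itemize}
\item[(e)] $r_\Pi(\beta)+r_{\Pi'}(\beta)-\pi(\beta)
+\langle r_\Pi x',v\rangle_\Pi-\langle r_{\Pi'}x,v\rangle_{\Pi'}$.
\end{itemize}
The boundary of this chain is zero, and its length is at most
$9|\beta|+8$.  These cycles are our last family, and Lemma
\ref{lemma:paths} bounds their total length.  Therefore
$g_\Pi(v)=g_{\Pi'}(v)$.

Any two polygons on a ball are connected by crossing bands.  So
$g(v)=g_\Pi(v)$ does not depend on the polygon at $v$ used to define it.
A corridor edge from $v$ to $v'$ has class $g(v')-g(v)$.  Each disk
contains a corridor of length one, beside its lone strand.  So by (a),
an edge of $T$ from $v$ to $v'$ also has class $g(v')-g(v)$.  Hence
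every $\rho_c$ has class zero.
\end{proof}

We may now prove the main result.

\begin{theorem}
\label{thm:main}
There is a universal constant $c>0$ with the following property.  Let
$K$ be a knot or link in $S^3$ with a reduced diagram $D$, having $t$
generalized twist regions.  Then the augmentation $L$ is hyperbolic, and
\[ c\,\Delta(D)\leq\vol(S^3-L)\leq
6\pi\,\Delta(D)+18\pi(\log3)(t-1). \]
If each generalized twist region has at least $7$ half--twists, then $K$
is hyperbolic, and
\[ c\,\Delta(D)\leq\vol(S^3-K)\leq24\pi\,\Delta(D). \]
\end{theorem}

\begin{proof}
Let $N$ be given by Lemma \ref{lemma:link}.  By Proposition
\ref{prop:hyp}, the Haken manifold $S^3-L$ has a hyperbolic two--sheeted
cover.  So it is hyperbolic, with volume $\vol(N)$.  The first estimate
follows from Proposition \ref{prop:lower} and Lemma \ref{lemma:upper},
since $\Delta(N)=2\Delta(D)$ and $|\chi(N)|=2(t-1)$.

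With at least $7$ half--twists per region, the filling slopes have
length at least $\sqrt{49.25}>2\pi$ on disjoint cusps, by
\cite[Proposition 3.5]{purcell}.  By \cite[Theorem 1.1]{fkp}, the link
$K$ is then hyperbolic, and
\[ \vol(S^3-K)\geq\Big(1-\frac{4\pi^2}{49.25}\Big)^{3/2}\vol(S^3-L)
\geq 0.088\,\vol(S^3-L). \]
This gives the lower bound, after decreasing $c$.  The upper bound holds
because volume decreases under Dehn filling \cite{thurston:notes}, and
$\Delta(D)\geq t\log3$.
\end{proof}

The upper bound has a simple consequence that needs no assumption on the
graph $W(D)$ or on the number of half--twists.

\begin{theorem}
\label{thm:log}
Let $D$ be a diagram of $K$ whose generalized twist regions have
$m_1,\dots,m_t$ strands, and suppose the augmentation $L$ is hyperbolic.
Then
\[ \vol(S^3-L)\leq6\pi\sum_{i=1}^t\log(m_i+2)+63\,(t-1). \]
If $K$ is hyperbolic, the same bound holds for $\vol(S^3-K)$.
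\end{theorem}

\begin{proof}
The handlebody diagram $N$ of Lemma \ref{lemma:link} is hyperbolic.
Isotope its disks to meet $\Gamma$ minimally.  Since $S$ is
incompressible, each disk meets $\Gamma$ and each face is a disk.  By
minimality no face has just one gap.  No corridor closes up, since $S$
has no annulus component.  So the diagram is taut.

A path in a tree crosses each edge algebraically at most once.  So if a
disk $e$ has $n_e$ gaps, then $\|J^*e\|_2^2\leq n_e$.  By
\eqref{eq:hadamard}, $\Delta(N)\leq2\sum\log(m_i+2)$.  Apply Lemma
\ref{lemma:upper}, noting that $18\pi\log3<63$.
\end{proof}

The logarithm cannot be improved.  Take the double coil knots of
\cite{fkp:coils} whose slopes are ratios of consecutive Fibonacci
numbers.  Their volumes grow like the logarithm of the number of
strands.

\section{Computation}
\label{sec:compute}

It remains to see that $\Delta(D)$ can be evaluated.  Let $n=\sum m_i$,
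which is at most twice the number of crossings of $D$.  The corridor
words have total length at most $n$.  So the spectrum of $A(D)$ lies in
$[3,\lambda]$, where $\lambda=n^2+3$, and the logarithm is a uniform
limit of polynomials on this interval.

In particular, $\Delta(D)$ is a limit of ordinary determinants.  Take a
nested sequence of finite index normal subgroups of $F_t$ with trivial
intersection, and with quotients $G_k$.  Replace each $x_i$ in $A(D)$ by
its permutation matrix on $G_k$, to obtain an integer matrix $A_k$.  The
normalized trace of any fixed polynomial in $A_k$ is eventually the
trace of that polynomial in $A(D)$.  Hence
\[ \Delta(D)=\lim_{k\to\infty}\frac{\log\det A_k}{|G_k|}. \]

\begin{theorem}
\label{thm:compute}
Given a reduced diagram $D$, the number $\Delta(D)$ can be computed to
within $1$ in time polynomial in the number of crossings.  Hence the
volumes in Theorem \ref{thm:main} can be computed up to a universal
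factor in polynomial time.
\end{theorem}

\begin{proof}
Put $E=\lambda I-A(D)$.  Then
\[ \Delta(D)=t\log\lambda-\sum_{k\geq1}\frac{\tr E^k}{k\lambda^k}. \]
The terms with $k>k_0$ add up to at most $t\lambda e^{-k_0/\lambda}$.
So we need only polynomially many of the integers $\tr E^k$.

The entries of $E$ are integer combinations of polynomially many words,
each of length at most $n$.  Pad these words with blank letters to have
length exactly $n$.  Form a weighted directed graph with $t$ base
vertices, and with a labelled path from $i$ to $j$ for each term of
$E_{ij}$.  Then $\tr E^k$ is the weighted number of closed walks of
length $kn$, starting at a base vertex, whose label is trivial in $F_t$.

For vertices $p,q$, a length $\ell\leq kn$, and an optional forbidden
letter $y$, count the walks from $p$ to $q$ of length $\ell$ whose label
traces a closed path in the Cayley tree that never leaves its starting
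point along $y$.  Such a walk, if nonempty, begins with a blank or with
a first excursion.  An excursion consists of a letter $z\neq y$, a
closed path with forbidden letter $z^{-1}$, and the letter $z^{-1}$.
The remainder is a shorter walk of the original kind.  This recursion
determines all the counts, using polynomially many operations on
integers of polynomial size.
\end{proof}

\end{document}
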